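\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{Self-homeomorphisms of tiling spaces, Perron numbers, and transcendental stretch factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-homeomorphism of a minimal, uniquely ergodic, aperiodic tiling space
with finite local complexity (FLC) is asymptotic on every orbit to a linear
map of $\R^d$, the Ruelle--Sullivan image of its cohomology class. We
determine, up to powers, which hyperbolic matrices arise in this way. An
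expanding matrix must satisfy an arithmetic condition of Perron type. This
carries the theorems of Thurston, Kenyon--Solomyak and Kwapisz from
substitutions to arbitrary homeomorphisms. The condition is sufficient after
passing to a power, and it is strictly weaker than the one for substitutions,
so some expanding homeomorphisms cannot be linearized. If a hyperbolic matrix
has both expanding and contracting directions, there is no condition at all:
all its high powers occur. In particular, stretch factors can be
transcendental in every dimension $d\ge2$.

\smallskip\noindent
{\small {\it MSC codes:} 37B52 (primary) 37A20, 52C23, 11R06 (secondary)}
\end{abstract}

\section{Introduction}

This paper is about the self-homeomorphisms of tiling spaces. By a
\emph{tiling space} we always mean a minimal and uniquely ergodic space
$\Omega$ of aperiodic FLC tilings of $\R^d$. The suspension of a free,
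minimal, uniquely ergodic $\Z^d$-subshift is an example.

Julien and Sadun \cite{JS} attach to each homeomorphism $h$ of tiling spaces a
class $[h]\in\check H^1(\Omega;\R^d)$, and show that the Ruelle--Sullivan map
sends it to an invertible matrix $C_\mu[h]$. The classes with invertible
image parametrize the spaces homeomorphic to $\Omega$, up to mutual local
derivability and up to the action of the self-homeomorphisms of $\Omega$.
They leave the study of that action open. Its most basic invariant is the
matrix $C_\mu[h]$ of a self-homeomorphism, which we call the \emph{linear
part} of $h$. We consider two questions.
\begin{enumerate}
\item Which matrices are linear parts of self-homeomorphisms? In the language
of \cite{JS}, which large-scale distortions can a shape change have if it
returns a tiling space to itself, up to local recoding?
\item Must a self-homeomorphism with expanding linear part come from a
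substitution?
\end{enumerate}
We answer the first question for hyperbolic matrices, up to powers. The answer
to the second is ``no''. The statement requires a few definitions.

A matrix $A\in GL(d,\R)$ is \emph{realizable} if it is the linear part of a
self-homeomorphism of some tiling space. It is \emph{hyperbolic} if no
eigenvalue has modulus $1$, and \emph{expanding} if all eigenvalues have
modulus greater than $1$. A \emph{saddle} is a hyperbolic matrix with
eigenvalues on both sides of the unit circle. Let $\nu_k(A,\lambda)$ be the
number of Jordan blocks of $A$ with eigenvalue $\lambda$ and size at least $k$.

\begin{defin}
An expanding matrix $A$ is of \emph{Perron type} if its eigenvalues are
algebraic integers, and
\[
 \nu_k(A,\lambda)\le\nu_k(A,\gamma)\qquad\text{for all }k\ge1
\]
whenever $\lambda$ is an eigenvalue and $\gamma$ is a Galois conjugate of
$\lambda$ with $|\gamma|\ge|\lambda|$.
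\end{defin}

\begin{thm}\label{main}
A hyperbolic matrix $A\in GL(d,\R)$ has a realizable positive power if and
only if
\begin{itemize}
\item $A$ is a saddle, or
\item $A^n$ is expanding and of Perron type for some $n\in\Z$.
\end{itemize}
\end{thm}

In dimension one there are no saddles, and the picture is essentially known. A
self-induced minimal subshift is substitutive \cite{DOP}, and the expansions
of primitive substitutions are the Perron numbers \cite{Lind}. See \cite{SY}
for the corresponding mapping class groups. In higher dimensions, the known
arithmetic restrictions concern self-affine tilings, whose substitution acts
on orbits by an exactly linear map. Thurston \cite{Thu} showed that a planar
self-similar tiling has a complex Perron expansion. Kenyon \cite{Ken} realized
high powers of every complex Perron number (see the discussion in
\cite[Section 1]{KS}). Kenyon and Solomyak \cite{KS} proved the necessity of
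the condition above for diagonalizable expansions, and Kwapisz \cite{Kwa16}
treated general expansions. Kwapisz \cite{Kwa11} also identified the pointed
mapping class group of a self-similar tiling space with a discrete linear
group. Transcendental inflation factors were obtained by Frettl\"oh, Garber
and Ma\~nibo \cite{FGM}, using infinitely many prototiles.

\bigskip

Theorem \ref{main} combines three results. The first assumes neither a
substitution nor any linearity.

\begin{thm}[Theorem \ref{rigid}]\label{intro1}
Every realizable expanding matrix is of Perron type.
\end{thm}

The second says that this is the right condition.

\begin{thm}[Theorem \ref{perron}]\label{intro2}
Every expanding matrix of Perron type has a realizable positive power.
\end{thm}

When Jordan blocks are present, Perron type is strictly weaker than the
condition that substitutions obey. Example \ref{nonlinear} uses this to answer
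the second question. The third result shows that a single contracting
direction removes all arithmetic from the problem.

\begin{thm}[Theorem \ref{saddle}]\label{intro3}
For each $d\ge2$ there is a constant $C_d>1$ such that every saddle in
$GL(d,\R)$ with no eigenvalue of modulus in $[1/C_d,C_d]$ is realizable.
\end{thm}

Thus the realizable matrices contain a nonempty open set, while the expanding
ones form countably many conjugacy classes. Since realizability is preserved
by inversion, the three results give Theorem \ref{main}. We do not decide
whether the powers can be dispensed with, and we do not treat eigenvalues of
modulus one.

The idea behind Theorem \ref{intro3} is that a substitution with an infinite
alphabet can have an arbitrary expansion. We run one such substitution
forwards in the horizontal directions and another backwards in the vertical
directions. The infinite label of each column is then written out along that
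column, one symbol per tile, and likewise for rows. The vertical contraction
brings in the symbols that the horizontal substitution needs, just as it needs
them.

Section 2 collects facts about cocycles, and Section 3 proves Theorem
\ref{intro1}. Section 4 turns an integer matrix, possibly infinite, into a
reversible substitution. Sections 5 and 6 apply this to prove Theorems
\ref{intro2} and \ref{intro3}. Section 7 contains two examples.

\section{Cocycles and linear parts}

Tiles are labeled convex polytopes, $B_R$ is the closed ball of radius $R$
about the origin, and $C$ denotes a constant that may change from line to
line. Two tilings \emph{agree} on a set if the same tiles meet it in both. A
function on $\Omega$ has \emph{radius $R$} if it takes equal values on tilings
that agree on $B_R$.

A \emph{cocycle} is a continuous map $c:\Omega\times\R^d\to\R^N$ with
$c(T,x+y)=c(T,x)+c(T-x,y)$. It is \emph{local} if there is an $R$ such that
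each $c(\cdot,x)$ has radius $|x|+R$. Its \emph{mean} is the linear map
$\mean c x=\int c(T,x)\,d\mu(T)$, where $\mu$ is the invariant probability
measure. This is the Ruelle--Sullivan image of its class
\cite[Section 7]{JS}.

Let $\delta(\rho)$ be the supremum, over $T$ and the standard basis vectors
$e$, of the norm of the average of $c(T-y,e)-\mean c e$ over $y\in B_\rho$.
Compactness and the cocycle identity give
\[
 |c(T-y,x)-c(T,x)|=|c(T-x,y)-c(T,y)|\le C(1+|y|).
\]
Averaging over $y$, and approximating $x$ by a sum of $O(|x|)$ basis vectors
and their negatives, we get
\begin{equation}\label{average}
 |c(T,x)-\mean c x|\le C\bigl(\rho+|x|\,\delta(\rho)\bigr)\qquad(\rho\ge1).
\end{equation}
Unique ergodicity gives $\delta(\rho)\to0$, so $c(T,x)=\mean c x+o(|x|)$
uniformly in $T$. The same holds for any uniquely ergodic $\R^d$-action on a
compact metric space.

A homeomorphism $h$ of $\Omega$ satisfies $h(T-x)=h(T)-h_T(x)$, where
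$(T,x)\mapsto h_T(x)$ is a cocycle \cite[Proposition 6.2]{JS}. The linear part
of $h$ is its mean $A$, so that
\begin{equation}\label{asymptotic}
 h_T(x)=Ax+o(|x|)\qquad\text{uniformly in }T.
\end{equation}
Hence linear parts multiply under composition, and realizability is preserved
by powers and inverses. It is also preserved by conjugation (apply a linear
map to all tilings) and by direct sums (take products of tiling spaces).

If $U$ is invariant under a linear map, we write $U_\lambda$ for the
generalized $\lambda$-eigenspace in its complexification. We write $U_{<r}$,
$U_{\le r}$ and so on for the real invariant subspaces defined by the moduli
of the eigenvalues.

\section{Expanding homeomorphisms}

In this section $h:\Omega\to\Omega$ is a homeomorphism whose linear part $A$
is expanding. We use a Euclidean norm for which $\|A^{-1}\|<1$. The plan is to
lift orbits to a lattice, following Thurston \cite{Thu}, and to locate $A$
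there by averaging, as Kwapisz does \cite{Kwa16}. We then look at return
vectors with small projections, as in \cite{KS}. Those papers work along the
eigenspaces of the expansion. Our map $h$ need not preserve any linear
foliation, so a substitute has to be constructed.

\begin{prop}\label{local}
There are a continuous surjection $g:\Omega\to\Omega$ and constants
$\beta>1$, $\rho_0$ and $L$ with the following properties.
\begin{enumerate}
\item $g(T-x)=g(T)-g_T(x)$, where $g_T(x)$ is a local cocycle with mean $A$.
\item Each $g_T$ is onto, and $|g_T(x)|\ge\beta|x|$ for $|x|\ge\rho_0$.
\item If $T,T'$ agree on $B_R$ with $R\ge L$, then $g(T),g(T')$ agree on
$B_{\beta R}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 1]{RS} there are a continuous $s:\Omega\to\R^d$ and an $R_0$
such that $g(T)=h(T)-s(T)$ sends tilings that agree on $B_{R_0}$ to tilings
that agree on $B_1$. The cocycle $g_T(x)=h_T(x)+s(T-x)-s(T)$ has mean $A$.

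Suppose that $T,T'$ agree on $B_{R+R_0}$. For $x\in B_R$, the vector
$g_{T'}(x)-g_T(x)$ carries a tile of $g(T)$ to a tile of $g(T')$. It is thus a
continuous function of $x$ with countably many values, and it vanishes at $0$.
So $g_T=g_{T'}$ on $B_R$, and $g(T),g(T')$ agree on $g_T(B_R)$.

Fix $1<\beta<\beta'<\|A^{-1}\|^{-1}$. By \eqref{asymptotic} and a degree
argument, $|g_T(x)|\ge\beta'|x|$ for large $x$, and
$g_T(B_R)\supset B_{\beta'R}$ for large $R$. This gives (2) and (3). Finally
$g$ maps the orbit of $T$ onto that of $h(T)$, so it is onto.
\end{proof}

\begin{prop}\label{lattice}
There are an integer matrix $M$ acting on $W=\R^N$, a local cocycle $a$ with
values in $W$, and a continuous $u:\Omega\to W$ of some radius $L'\ge L$, such
that
\begin{equation}\label{equivariance}
 a(g(T),g_T(x))=Ma(T,x)+u(T-x)-u(T).
\end{equation}
If $T$ and $T-x$ agree on $B_{L'}$, then $a(T,x)\in\Z^N$. The mean
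$\iota=\mean a$ is injective, and $M\iota=\iota A$.
\end{prop}

\begin{proof}
Let $H_R\subset[\Omega,\R/\Z]=\check H^1(\Omega;\Z)$ be the group of classes
of continuous maps of radius $R$. The space $\Omega$ is an inverse limit of
finite complexes that record larger and larger central patches \cite{Sad}.
Therefore each $H_R$ is finitely generated, and the $H_R$ exhaust the
torsion-free group $\check H^1(\Omega;\Z)$. Fix $R\ge L$ so large that
$H_R\otimes\R$ contains the coordinates of the class of the cocycle
$(T,x)\mapsto x$, the fundamental shape class of \cite{JS}.

A basis of $H_R$ gives a map $f:\Omega\to W/\Z^N$ of radius $R$. Let $a$ be
the continuous lift of $f(T-x)-f(T)$ with $a(T,0)=0$. It is a local cocycle,
and $\iota$ is injective because the shape class has mean the identity.

Proposition \ref{local} shows that $f\circ g$ has radius $R$. Hence
$f\circ g=Mf+u$ modulo $\Z^N$, with $M$ integral and $u$ continuous. Since $u$
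is uniformly continuous and has radius $R$ modulo $\Z^N$, it has some finite
radius $L'\ge R$. Lifting gives \eqref{equivariance}, and letting $x\to\infty$
gives $M\iota=\iota A$.
\end{proof}

To handle conjugate eigenvalues of equal modulus we need a rate in
\eqref{asymptotic}.

\begin{prop}\label{rate}
For every local cocycle $c$ there is an $\eps\in(0,1)$ such that
$|c(T,x)-\mean c x|\le C(1+|x|)^{1-\eps}$.
\end{prop}

\begin{proof}
Let $\Lambda(T)$ be the set of positions at which a fixed large patch occurs
in $T$. By aperiodicity and compactness we may take it $2\rho_0$-separated. By
minimality it is $\rho_1$-dense for some $\rho_1$. In this proof we may
replace $g$ by a power, and so assume that $\beta\ge4$ and
$\beta\rho_0\ge2(\rho_0+\rho_1)$.

For $y\in\Lambda(g(T))$, take the lexicographically least point of
$g_T^{-1}(y)$. Call the nearest point of $\Lambda(T)$ the \emph{parent} of
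$y$, breaking ties lexicographically. The \emph{type} of $z\in\Lambda(T)$ is
the patch of radius $R$ around it. Children of $z$ lie within a bounded
distance of $g_T(z)$. So for large $R$, Proposition \ref{local} shows that the
type of $z$ determines the number and types of its children. There are
finitely many types.

If $t\ge\rho_0$ and $|y-g_T(x)|<\beta t$, then every preimage of $y$ is at
distance less than $t$ from $x$. Consequently the $j$-th generation
descendants of $z$ include all points of $\Lambda(g^j(T))$ in an open ball of
radius $t_j$, where $t_1=\beta\rho_0$ and
$t_{j+1}=\beta(t_j-\rho_1)\ge2t_j$. By repetitivity, the matrix counting the
types of children is primitive. By the Perron--Frobenius theorem, the
proportions of the types among the $j$-th generation descendants of any point
are within $O(\theta^j)$ of fixed frequencies, for some $\theta<1$.

These sets of descendants have diameter at most $C^j$. Since $g$ is onto, they
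partition $\Lambda(T)$ for every $T$. For large $R$, the integral of
$c(T-y,e)-\mean c e$ over the Voronoi cell of $z$ depends only on the type of
$z$. Its average against the limiting frequencies is zero, because
$\delta(\rho)\to0$. Cutting $B_\rho$ into sets of descendants and a boundary
layer gives $\delta(\rho)\le C(\theta^j+C^j/\rho)$. Taking $C^j$ comparable to
$\rho^{1/2}$ shows that $\delta(\rho)$ decays like a power of $\rho$. Now use
\eqref{average} with $\rho=(1+|x|)^{1/2}$.
\end{proof}

Let $E=\iota(\R^d)$, so that $M|_E$ is conjugate to $A$.

\begin{prop}\label{rational}
For each modulus $r$ of an eigenvalue of $A$, there is a rational
$M$-invariant subspace $V$ with $E_{\le r}\subset V\subset E+W_{<r}$.
\end{prop}

\begin{proof}
Let $Y=W/(W_{<r}+E_{\le r})$, and denote images in $Y$ by bars. The
eigenvalues of $M$ have modulus at least $r>1$ on $Y$, and greater than $r$ on
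$\bar E$. Split $\R^d=P\oplus Q$ with $P=(\R^d)_{\le r}$ and $Q=(\R^d)_{>r}$,
so that $P=\ker\bar\iota$. The function
$v=\sum_{n\ge0}M^{-n-1}\bar u\circ g^n$ is continuous and has radius $L'$.
Hence
\[
 b(T,x)=\bar a(T,x)+v(T-x)-v(T)
\]
is a local cocycle with mean $\bar\iota$. By \eqref{equivariance} it satisfies
$b(g(T),g_T(x))=Mb(T,x)$ exactly. Fix an $\eps$ for which Proposition
\ref{rate} holds for $a$, $b$ and $g_T(x)$.

\smallskip
\emph{Step 1. For each $T$ and each $e\in P$, there is an $x$ with $b(T,x)=0$
and $|x-e|\le C(1+|e|)^{1-\eps}$.}

Choose $s>r$ below all moduli of eigenvalues on $Q$, with $s^{1-\eps}<r$. Put
$\eta_n(x)=g_{g^n(T)}(x)-Ax$, and let $\Pi_P,\Pi_Q$ be the projections.
Consider the Lyapunov--Perron map, which sends a sequence $(x_n)_{n\ge0}$ to
the sequence
\[
 A^ne+\sum_{0\le j<n}A^{n-1-j}\Pi_P\eta_j(x_j)
     -\sum_{j\ge n}A^{n-1-j}\Pi_Q\eta_j(x_j).
\]
If $|x_n|\le\ell s^n$ for all $n$, with $\ell\ge1$, then the two sums are
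bounded by $C\ell^{1-\eps}s^n$. So if $\ell$ is a large constant times
$1+|e|$, the map preserves this set of sequences. The set is convex and
compact in the product topology, and the map is continuous on it. The
Schauder--Tychonoff theorem gives a fixed point. It satisfies
$x_{n+1}=g_{g^n(T)}(x_n)$ and $|x_0-e|\le C\ell^{1-\eps}$. Moreover
\[
 M^nb(T,x_0)=b(g^n(T),x_n)=\bar\iota x_n+O(s^{(1-\eps)n}).
\]
Since $s^{1-\eps}<r$, reducing modulo $\bar E$ shows that
$b(T,x_0)\in\bar E$. The right side is $O(s^n)$, while the eigenvalues on
$\bar E$ have modulus greater than $s$. Thus $b(T,x_0)=0$.

\smallskip
\emph{Step 2. Each point $y$ of $\Sigma_T:=b(T,\R^d)$ equals $b(T,x)$ for some
$x$ with $|x|\le C(1+|y|)$.}

Take a solution $x$ of least norm. Proposition \ref{rate} gives
$|\Pi_Qx|\le C(|y|+(1+|x|)^{1-\eps})$. Apply Step 1 to $T-x$ and $-\Pi_Px$ to
get a vector $x'$. Then $b(T,x+x')=y$, so
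\[
 |x|\le|x+x'|\le C\bigl(|y|+(1+|x|)^{1-\eps}\bigr),
\]
and the claim follows. It has three consequences: $\Sigma_T$ is closed;
$\Sigma_T\cap B_\rho$ is determined by $T$ on $B_{C(1+\rho)}$; and
$\operatorname{dist}(y,\bar E)=o(|y|)$ on $\Sigma_T$. Note also that
$\Sigma_{T-x}=\Sigma_T-b(T,x)$.

\smallskip
For $n\ge L'$, let $\mathcal R_n$ be the set of pairs $(T,x)$ such that $T$
and $T-x$ agree on $B_n$ and $|b(T,x)|\le1/n$. On such pairs $a\in\Z^N$ and
$b=\bar a$. The spans of the sets $a(\mathcal R_n)$ are decreasing rational
subspaces, so they are eventually equal to a rational subspace $V_0$.

\smallskip
\emph{Step 3. $\bar V_0\subset\bar E$.}

Fix $T_0\in\Omega$ and $\rho>1$. Let $n$ be large, $(T,x)\in\mathcal R_n$ and
$w=b(T,x)$. By repetitivity, there is a $y$, bounded independently of $n$,
such that $T-y$ agrees with $T_0$ on a ball large enough to determine
$\Sigma_{T_0}\cap B_{\rho+1}$. So does $T-y-x$. By locality
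$b(T-x,y)=b(T,y)$, and hence $b(T-y,x)=w$. Thus both $\Sigma_{T-y}$ and
$\Sigma_{T-y}-w$ coincide with $\Sigma_{T_0}$ in $B_{\rho+1}$. It follows that
\[
 z\in\Sigma_{T_0}\cap B_\rho\quad\Longrightarrow\quad z\pm w\in\Sigma_{T_0}.
\]
The space $\bar V_0$ has a basis of such vectors $w$, all of norm at most
$1/n$. Given $z\in\bar V_0\cap B_{\rho-1}$, round down the coordinates in this
basis along the segment $[0,z]$. We obtain a path from $0$ with steps $\pm w$
that stays within $2N/n$ of the segment and ends within $N/n$ of $z$. This
path lies in $\Sigma_{T_0}$. Letting $n\to\infty$ and then $\rho\to\infty$
gives $\bar V_0\subset\Sigma_{T_0}$. A linear subspace at sublinear distance
from $\bar E$ is contained in $\bar E$.

\smallskip
\emph{Step 4. $E_{\le r}\subset V_0$.}

Fix $T$, a vector $e\in P$, and $n$ and $t$ large. Repeated use of Step 1
gives points $y_0=0,y_1,\dots$ with $b(T,y_j)=0$ and
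$y_{j+1}-y_j=te+O(t^{1-\eps})$. By compactness, there are $i<j$ for which
$T-y_i$ and $T-y_j$ are as close as we wish. Hence, for some $|z|\le1$, the
pair $(T-y_i,\,y_j-y_i+z)$ belongs to $\mathcal R_n$. The value of $a$ on this
pair lies in $V_0$. After division by $(j-i)t$, it tends to $\iota e$ as
$t\to\infty$. So $\iota e\in V_0$.

\smallskip
Finally, let $V$ be the largest rational subspace of $E+W_{<r}$. It contains
$V_0$, and it is invariant because $E+W_{<r}$ is invariant and $M$ is
integral.
\end{proof}

\begin{thm}\label{rigid}
The matrix $A$ is of Perron type.
\end{thm}

\begin{proof}
The eigenvalues of $A$ are eigenvalues of $M$, hence algebraic integers. Let
$\lambda$ be one of them, and let $\gamma$ be a conjugate with
$|\gamma|\ge|\lambda|$. Proposition \ref{rational}, with $r=|\lambda|$, gives
$E_\lambda\subset V_\lambda$ and $V_\gamma\subset E_\gamma$. The number
$\nu_k(M,\lambda)$ is the dimension of
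$\ker(M-\lambda)\cap\operatorname{im}(M-\lambda)^{k-1}$, so it cannot increase
on restriction to an invariant subspace. Since $M|_V$ is rational,
\[
 \nu_k(A,\lambda)\le\nu_k(M|_V,\lambda)=\nu_k(M|_V,\gamma)\le\nu_k(A,\gamma).
 \qedhere
\]
\end{proof}

\section{Reversible substitutions from integer matrices}

Both existence theorems rest on one construction. We apply an integer matrix
to the graph of a Lipschitz function and round the result. We also flatten the
graph in a few places, to obtain minimality. Finally we keep a record of what
rounding has destroyed, as in Bennett's reversible computations \cite{Ben}.

From now on $|\cdot|$ is the maximum norm on $\R^k$, and $K=3k+4$. Fix a
countable (possibly finite or empty) set $J$, and a nonempty
$I_j\subset\{1,\dots,k\}$ for each $j\in J$. Let $M$ be a linear map of
$\R^k\times\R^J$, each of whose coordinates is an integer combination of
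finitely many coordinates.

\begin{defin}
A \emph{field} is a family $p=(p_j)_{j\in J}$ of $K$-Lipschitz functions
$p_j:\Z^k\to\Z$, where $p_j$ depends only on the coordinates in $I_j$. Its
\emph{collar} at a site $u\in\Z^k$ is the family of differences
$p(u+e)-p(u)$, for $e\in\{-1,0,1\}^k$.
\end{defin}

We extend each $p_j$ to $\R^k$ by multilinear interpolation. The extension is
$kK$-Lipschitz. Our first hypothesis is the following.

\begin{itemize}
\item[(H1)] For each field $p$ we have $M(x,p(x))=(G(x),F(G(x)))$, where $G$
is a homeomorphism of $\R^k$, and $F_j$ is $(k+1)$-Lipschitz and depends only
on the coordinates in $I_j$. For $I=\{1,\dots,k\}$ and for each $I=I_j$, the
map $G$ induces a map $G^I$ of $\R^I$ that multiplies all distances by at
least $100$.
\end{itemize}

Define $\kappa_j:\R^{I_j}\to\R^{I_j}$ by
$\kappa_j(c+y)=c+\max(0,|y|/2-1)\,y$ when $c\in G^{I_j}(\Z^{I_j})$ and
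$|y|\le4$, and as the identity elsewhere. This map is $3$-Lipschitz. Therefore
\[
 p'_j=\lfloor F_j\circ\kappa_j\rfloor\quad\text{on }\Z^k
\]
defines a new field, whose extension satisfies
\begin{equation}\label{error}
 |p'_j-F_j|\le5k+6\quad\text{on }\R^k.
\end{equation}
For $u\in\Z^k$, the point $M(u,p(u))$ is integral. The field $p'$ is constant
on the cube of radius $2$ about $G(u)$, and
\begin{equation}\label{exact}
 M(u,p(u))=(G(u),p'(G(u))).
\end{equation}

The \emph{children} of $u$ are the sites $z$ with
$G^{-1}(z)\in u+[-\frac12,\frac12)^k$. They include all $z$ with
$|z-G(u)|<50$. We call $G(u)$ the \emph{central} child. If $z$ is a child of
$u$ and $|e|\le1$, then $G^{-1}(z+e)$ is within $0.51$ of $u$. So the only
cube on which $\kappa_j$ can move $z+e$ is the one belonging to $u$. It
follows that the collar of $p$ at $u$ determines the positions of the children
relative to $G(u)$, and the collars of $p'$ at those children.

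The second hypothesis says that this computation can be split into
\emph{tracks}, each over the same finite alphabet. Tracks are indexed by the
finite words $w$ in the letters $1,2$, including the empty word $\emptyset$.

\begin{itemize}
\item[(H2)] There are a finite set $\mathcal D$ and continuous maps $\delta_w$
from collars to $\mathcal D$, which together separate collars. The value of
$\delta_\emptyset$ at $u$ determines $G-G(u)$ on $u+[-1,1]^k$. The value of
$\delta_w$ at a child $z$ of $u$ is a function, independent of $w$, of
$z-G(u)$ and of the values of $\delta_\emptyset,\delta_{1w},\delta_{2w}$ at
$u$.
\end{itemize}

If $J$ is finite, we satisfy (H2) by taking each $\delta_w$ to be the whole
collar.

Let $\mathcal E=\mathcal D\times\{0,1,\dots,6,*\}$, and call the second
coordinate the \emph{flag}. A \emph{configuration} $\omega$ assigns to each
site $u$ and word $w$ a pair $\omega_w(u)\in\mathcal E\times\mathcal E$. The
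first entry must be $\delta_w$ of the collar at $u$ of a field $p$, together
with a flag independent of $w$. The second entry is the \emph{memory}. The
family $(\omega_w(u))_w$ is the \emph{letter} at $u$. Configurations form a
compact space in the product topology. We normalize $p(0)=0$, and write
$G_\omega$ for the corresponding map $G$.

The configuration $\sigma\omega$ has field $p'$. The central child of $u$ gets
flag $0$, the child $G(u)+(i+1)e_1$ gets flag $i$ for $1\le i\le6$, and all
other children get flag $*$. The triple
$(\omega_\emptyset(u),\omega_{1w}(u),\omega_{2w}(u))$ consists of six elements
of $\mathcal E$. We put the $i$-th of them in the memory of track $w$ at the
child with flag $i$. All other memories get a fixed blank symbol. Then
$\sigma$ is continuous, $\sigma(\omega-u)=\sigma\omega-G_\omega(u)$, and:
\begin{itemize}
\item[(F)] Track $w$ at a child of $u$ is computed from its relative position
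and from tracks $\emptyset,1w,2w$ at $u$, by a rule independent of $w$.
\item[(B)] Tracks $\emptyset,1w,2w$ at $u$ are read from track $w$ at the
children with flags $1,\dots,6$, by a rule independent of $w$.
\end{itemize}

Call the set of $n$-th generation descendants of $u$ its \emph{$n$-family},
and let $G^{(n)}$ be the composition of the $n$ maps $G$ involved. Summing a
geometric series shows that the $n$-family lies between the following two
sets:
\begin{equation}\label{sandwich}
 \Z^k\cap G^{(n)}\bigl(u+(-0.4,0.4)^k\bigr)
 \quad\text{and}\quad G^{(n)}\bigl(u+(-0.6,0.6)^k\bigr).
\end{equation}
In particular it contains all sites at distance less than $0.4\cdot100^n$ from
$G^{(n)}(u)$. For each $n$, the diameters of $n$-families are bounded. The
letter at $u$ determines its $n$-family relative to $G^{(n)}(u)$, and the
letters there.

All central children carry the same letter, and even the same \emph{block},
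meaning the letters at distance at most $1$. If $\omega$ has this letter at
the origin, then $\sigma^n\omega$ and $\sigma^{n+1}\omega$ agree on the
$n$-family of the origin. So $\sigma^n\omega$ converges to a fixed point
$\omega_*$. Let $X$ be the closure of its $\Z^k$-orbit, and let $SX$ be the
suspension of $X$. The last hypothesis is:

\begin{itemize}
\item[(H3)] There is a constant $C$ such that, for all $n$, the $n$-family of
any site in a configuration of $X$ is at most $C$ times as large as that of a
central child.
\end{itemize}

\begin{prop}\label{machine}
Under (H1)--(H3), the $\Z^k$-action on $X$ is free, minimal and uniquely
ergodic, and $\tilde\sigma(\omega-x)=\sigma\omega-G_\omega(x)$ is a
homeomorphism of $SX$. Its linear part $\mean G$ and the mean slope $\mean p$
of the field satisfy
\begin{equation}\label{slope}
 M\bigl(x,\mean p x\bigr)=\bigl(\mean G x,\mean p\mean G x\bigr).
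\end{equation}
If $J$ is finite, then (H3) is automatic and $X$ uses finitely many letters,
so $SX$ is a tiling space.
\end{prop}

\begin{proof}
Every site has a central child and $\omega_*=\sigma^{n+1}\omega_*$. Thus the
pattern on the $n$-family of the origin recurs with bounded gaps, and $X$ is
minimal. The map $\tilde\sigma$ is continuous and maps the orbit of $\omega_*$
onto itself. Hence it maps $SX$ onto $SX$.

If $\sigma\omega'=\sigma\omega-z$, the flag at $z$ shows that $z=G_\omega(u)$
for a site $u$. If $\sigma\omega'=\sigma\omega$, then (B) shows that $\omega$
and $\omega'$ have the same letter at the origin. This locates the central
children of the neighboring sites, and by induction $\omega=\omega'$. So
$\tilde\sigma$ is injective. By minimality all points of $X$ have the same
periods. The same two facts turn a nonzero period $z$ into a nonzero period
$u$ with $|u|\le|z|/100$. Hence there are none.

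For unique ergodicity, let $\varphi$ be a continuous function on $X$ that
depends on finitely many sites. Let $\Phi_n(\omega,u)$ be the average of
$\varphi(\sigma^n\omega-z)$ over the $n$-family of $u$. By \eqref{exact} and
\eqref{sandwich}, the block at $u$ determines $\sigma^n\omega$ within distance
$100^n/2$ of this family. So for large $n$, the number $\Phi_n(\omega,u)$
depends only on that block. Now $\Phi_{n+1}(\omega,u)$ is a weighted average
of the numbers $\Phi_n(\sigma\omega,z)$ over the children $z$. The central
child always contributes the same value, and by (H3) its weight is bounded
below. Hence the ranges of the $\Phi_n$ lie in nested intervals that shrink to
a point. Any large cube in any configuration of $X$ is a union of $n$-families
and a boundary layer of bounded width. Therefore the averages of $\varphi$
over cubes converge uniformly to a constant.

The increments of $G$ and of each $p_j$ are cocycles on $SX$. Letting
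$x\to\infty$ in (H1), and using \eqref{error}, gives \eqref{slope}.

If $J$ is finite, all tracks of the central letter are equal, and $\sigma$
preserves this property. So $X$ uses finitely many letters. Each of them
descends from the central letter in at most $n_0$ generations, for some $n_0$.
Its $n$-family is then no larger than the central $(n+n_0)$-family. Since the
number of children is bounded, (H3) follows.
\end{proof}

\section{Which expanding matrices occur?}

\begin{thm}\label{perron}
If $A$ is expanding and of Perron type, then some positive power of $A$ is
realizable.
\end{thm}

\begin{proof}
Fix a monic irreducible $f\in\Z[t]$ with a root among the eigenvalues, and an
integer $l\ge1$. For each root $\lambda$ of $f$, let $m_\lambda$ be the size
of the $l$-th largest Jordan block of $A$ at $\lambda$, or $0$ if there is
none. The Perron condition says that $m_\lambda\le m_\gamma$ whenever
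$|\lambda|\le|\gamma|$. These blocks form a real direct summand of $A$, and
$A$ is the sum of such summands. It suffices to treat one of them.

Let $m=\max m_\lambda$, and let $M$ be the companion matrix of $f^m$, acting
on $W=\R^N$. We may assume that $A=M|_E$, where $E$ is the real subspace with
$E_\lambda=\ker(M-\lambda)^{m_\lambda}$. Let $k=\dim E$. The subspaces
$W_i=\ker f(M)^i$ form a rational invariant flag. For $0\le i<m$, write $w^i$
and $E^i$ for images in $W/W_i$. Fix norms on these quotients, and set
\[
 \mathcal C_\eps=\{w\in W:\ \operatorname{dist}(w^i,E^i)\le\eps|w^i|
 \text{ for all }i<m\}.
\]

\emph{There is an $\eps_0>0$ such that, given $\eps,b>0$, for all large $n$
and all $w\in\mathcal C_{\eps_0}$ we have}
\begin{equation}\label{cones}
 M^nw\in\mathcal C_\eps\qquad\text{and}\qquad|M^nw^i|\ge b|w^i|\quad(i<m).
\end{equation}
Indeed, the least modulus of an eigenvalue on $E^i$ is
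$r_i=\min\{|\lambda|:m_\lambda>i\}>1$. For small $\eps_0$, the spectral
projection of $w^i$ to $(W/W_i)_{\ge r_i}$ has norm at least $|w^i|/2$. So
$|M^nw^i|\ge c_\delta(r_i-\delta)^n|w^i|$ for each small $\delta>0$, which
gives the second assertion. For the first, consider the $\gamma$-component of
$w$ modulo $E+W_i$, and let $j=\max(i,m_\gamma)$. This component is zero if
$j=m$, and otherwise depends only on $w^j$. Its image under $M^n$ therefore
has norm at most $C_\delta(|\gamma|+\delta)^n|w^j|$. Since $m_\gamma\le j$, we
have $|\gamma|<r_j$. So this norm is $o(|M^nw^j|)$, and hence $o(|M^nw^i|)$,
uniformly in $w$.

Next we choose coordinates. Take a basis adapted to the flag that contains a
basis of $E$. Say that a basis vector has \emph{level} $i$ if it lies in
$W_{i+1}\setminus W_i$. Write $x$ for the coordinates along $E$, write $p$ for
the others, and let $x^i,p^i$ be those of level at least $i$. After stretching
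the vectors in $E$ by a large factor, we have
\begin{equation}\label{adapted}
 \mathcal C_\eps\subset\{|p^i|\le|x^i|\text{ for all }i\}\subset
 \{|p^i|\le kK|x^i|\text{ for all }i\}\subset\mathcal C_{\eps_0}
\end{equation}
for some $\eps>0$. These inclusions persist for all nearby bases adapted to
the flag.

Relative to a $\Z$-basis adapted to the flag, such bases are the columns of
block-triangular matrices $U$. Those of the form $U=I+(\det M)U'$, where $U'$
is rational with denominators prime to $\det M$, are dense. Choose one for
which \eqref{adapted} holds. Then $U$ and $U^{-1}$ have a common denominator
$q$ prime to $\det M$. There are arbitrarily large $n$ with $M^n\equiv I$
modulo $q^2$, and for these $M^n$ is integral in the new basis.

Apply Section 4 to $M^n$, for such a large $n$. The set $J$ indexes the
$p$-coordinates. If $j$ has level $i$, then $I_j$ consists of the
$x$-coordinates of level at least $i$. By \eqref{adapted}, differences of
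points on the graph of a field lie in $\mathcal C_{\eps_0}$. By \eqref{cones}
and \eqref{adapted}, their images satisfy $|p^i|\le|x^i|$, and $|x^i|$ is
multiplied by at least $100$. So $G$ is injective and proper, hence a
homeomorphism by invariance of domain. The flag is invariant, so the rest of
(H1) follows.

Proposition \ref{machine} gives a tiling space and a self-homeomorphism. By
\eqref{slope}, the graph of $\mean p$ is a $k$-dimensional subspace of
$\mathcal C_{\eps_0}$ that $M^n$ maps onto itself. By \eqref{cones} it lies in
every $\mathcal C_\eps$, so it equals $E$. Thus $\mean G$ is conjugate to
$M^n|_E=A^n$.
\end{proof}

\section{Saddles}

We first drop finiteness of the alphabet and realize an arbitrary strongly
expanding matrix. The device is a matrix version of R\'enyi's expansion of a
number in a real base \cite{Ren}. For substitutions on compact alphabets in
one dimension, compare \cite{DOP,FGM}.

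\begin{prop}\label{arbitrary}
For each $k$ there is a $\beta$ with the following property. For every
$B\in GL(k,\R)$ with $\|B^{-1}\|\le1/\beta$, there are data satisfying
(H1)--(H3) for which $\mean G=B$.
\end{prop}

\begin{proof}
Define integer matrices $D_j$, and matrices $P_j$ with entries in $[0,1)$, by
\[
 B=D_0+P_1,\qquad P_jB=D_j+P_{j+1}\quad(j\ge1).
\]
Then $\|P_j\|\le k$, and the $D_j$ take finitely many values. Group the
components of a field into vectors $p_1,p_2,\ldots$ with values in $\Z^k$,
each allowed to depend on all coordinates. Let
\[
 M(x,p_1,p_2,\dots)=(D_0x+p_1,\ D_1x+p_2,\ D_2x+p_3,\ \dots).
\]

\emph{(H1).} The functions $q_j(x)=p_j(x)-P_jx$ are $K'$-Lipschitz, with
$K'=kK+k$. We have $G(x)=Bx+q_1(x)$. For large $\beta$ this is a
homeomorphism, and it multiplies distances by at least $\beta-K'$. Moreover
\begin{equation}\label{deviation}
 F_j(G(x))=P_jG(x)+q_{j+1}(x)-P_jq_1(x).
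\end{equation}
So $F_j$ has Lipschitz constant at most $k+(k+1)K'/(\beta-K')\le k+1$.

\emph{(H2).} If the word $w$ contains the letter $1$ exactly $j-1$ times, let
$\delta_w$ be the collar of $p_j$ together with the constant $D_j$. Then
$\delta_\emptyset$ determines $G$ locally. To compute $\delta_w$ at a child we
need, in addition, the collar of $p_{j+1}$ and the matrix $D_j$. These are
supplied by $\delta_{1w}$ and $\delta_{2w}$.

\emph{(H3).} Let $|x-u|\le1$, and put $x_n=G^{(n)}(x)$ and $u_n=G^{(n)}(u)$.
Let $\Delta_n=\sup_j|q_j(x_n)-q_j(u_n)|$, computed for the field of generation
$n$. Then $\Delta_0\le K'$. By \eqref{error} and \eqref{deviation},
$\Delta_{n+1}\le(k+1)\Delta_n+10k+12$. Since $x_{n+1}-u_{n+1}$ differs from
$B(x_n-u_n)$ by at most $\Delta_n$, we get
\[
 |B^{-n}(x_n-u_n)-(x-u)|\le\sum_{i\ge0}\beta^{-i-1}\Delta_i\le\tfrac1{10}
\]
once $\beta$ is large in terms of $k$. By \eqref{sandwich}, the $n$-family of
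$u$ lies in $u_n+B^n[-1,1]^k$ and contains all sites of
$u_n+B^n[-\frac14,\frac14]^k$. Its size is therefore comparable to
$|\det B|^n$, uniformly in $n$ and in the configuration.

Finally, \eqref{slope} and \eqref{deviation} give $\mean G=B+\mean{q_1}$ and
$\mean{q_j}\mean G=\mean{q_{j+1}}-P_j\mean{q_1}$. Thus the finite number
$\sup_j\|\mean{q_j}\|$ is at most $(k+1)/(\beta-K')$ times itself. So it
vanishes, and $\mean G=B$.
\end{proof}

By Theorem \ref{rigid}, the space $SX$ is in general not a tiling space. We
now take the product of two such systems, and let each store the tracks of the
other in the manner of a Toeplitz sequence.

\begin{thm}\label{saddle}
For each $d\ge2$ there is a constant $C_d>1$ such that every saddle
$A\in GL(d,\R)$ with no eigenvalue of modulus in $[1/C_d,C_d]$ is realizable.
\end{thm}

\begin{proof}
Use a real Jordan form with small nilpotent part. If $C_d$ is large, $A$ is
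conjugate to $B\oplus(B')^{-1}$, where $B\in GL(k,\R)$ and $B'\in GL(l,\R)$
satisfy the hypothesis of Proposition \ref{arbitrary}, and $k,l\ge1$. Let
$(X,\sigma,G)$ and $(X',\sigma',G')$ be the resulting systems. The action of
$\Z^k\times\Z^l$ on $X\times X'$ is free, minimal and uniquely ergodic.

\smallskip
\emph{Addresses.} Since $\tilde\sigma$ is invertible, each site of a
configuration in $X$ has a parent, a grandparent, and so on. Define the
\emph{address} $w(u)$ of a site $u$ as follows. If its flag is $i\in\{1,2\}$,
then $w(u)$ is the letter $i$ followed by the address of its parent. Otherwise
$w(u)$ is empty. Addresses in $X'$ are defined in the same way.

By (B), any finite part of track $\emptyset$ of the parent configuration is
determined by a finite part of track $\emptyset$ of $\omega$. Hence so are the
first $n$ letters of an address. An $n$-family has at least $100^n/2$ sites.
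Exactly $2^n$ of them have an address of length at least $n$. So almost every
configuration is \emph{regular}, meaning that all its addresses are finite.
Regularity is preserved by translations, by $\sigma$ and by passing to the
parent configuration. Every finite word is the address of a relatively dense
set of sites, since central children have empty address.

\smallskip
\emph{The subshift.} For a regular pair $(\omega,\eta)\in X\times X'$, define
its \emph{code} on $\Z^k\times\Z^l$ by
\[
 Z_{\omega,\eta}(u,v)=\bigl(\omega_\emptyset(u),\ \omega_{w(v)}(u),\
 \eta_\emptyset(v),\ \eta_{w(u)}(v)\bigr).
\]
This takes values in a finite alphabet. Let $\mathcal Z$ be the closure of the
set of codes, a $\Z^d$-subshift.

A code displays both tracks $\emptyset$. These allow us to locate the sites
with any given address, and so to read any $\omega_w(u)$ or $\eta_w(v)$ from a
finite window whose size does not depend on the code. Decoding therefore
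extends to a factor map $\pi:\mathcal Z\to X\times X'$. Coding is continuous
at regular pairs, so the fiber of $\pi$ over such a pair is a single point.
These pairs have full measure, so $\mathcal Z$ is uniquely ergodic. Any
minimal subset maps onto $X\times X'$ and hence contains all codes, so
$\mathcal Z$ is minimal. The action on $\mathcal Z$ is free because the action
on its factor is. Thus the suspension $\Omega$ of $\mathcal Z$ is a tiling
space.

\smallskip
\emph{The homeomorphism.} We show that $\tilde\sigma\times(\tilde\sigma')^{-1}$
lifts to $\Omega$. For a regular pair $(\omega,\eta)$, compare
\[
 Z^-=Z_{\omega,\,\sigma'\eta}\qquad\text{and}\qquad
 Z^+=Z_{\sigma\omega,\,\eta}.
\]
We claim that each symbol $Z^+(z,v)$ is determined by a finite window of
$Z^-$, of size independent of $(\omega,\eta)$.

The parent $u$ of $z$, the children $v_1,\dots,v_6$ of $v$ with flags
$1,\dots,6$, and the two entries from track $\emptyset$ are locally constant
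functions of $\pi(Z^-)$. Two entries remain. By (F), the entry
$(\sigma\omega)_{w(v)}(z)$ is computed from tracks $\emptyset$, $1w(v)$ and
$2w(v)$ of $\omega$ at $u$. Since $w(v_i)=i\,w(v)$ for $i=1,2$, these are
displayed in $Z^-(u,v_1)$ and $Z^-(u,v_2)$. For the last entry, note that
$w(z)$ is $\emptyset$, $1w(u)$ or $2w(u)$, according to the flag of $z$. By
(B), $\eta_{w(z)}(v)$ is read from track $w(u)$ of $\sigma'\eta$ at
$v_1,\dots,v_6$. These are displayed in $Z^-(u,v_1),\dots,Z^-(u,v_6)$. Neither
rule requires knowing the addresses themselves, and the claim follows.

Exchanging the two factors shows that $Z^-$ is determined by $Z^+$ in the same
way. Let $\mathcal Z^-$ be the clopen subset of $\mathcal Z$ on which the
origin has flag $0$ in the second factor. Define $\mathcal Z^+$ likewise,
using the first factor. Then $Z^-\mapsto Z^+$ extends to a homeomorphism
$\theta:\mathcal Z^-\to\mathcal Z^+$. For $Z\in\mathcal Z^-$ with
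$\pi(Z)=(\omega,\sigma'\eta)$, set
\[
 h\bigl(Z-(x,G'_\eta(y))\bigr)=\theta(Z)-(G_\omega(x),y).
\]
This formula is consistent because
$\theta(Z-(u,G'_\eta(v)))=\theta(Z)-(G_\omega(u),v)$ for integer $(u,v)$, an
identity that holds for codes and hence everywhere. It defines a continuous
map of $\Omega$, and the same formula read backwards defines its inverse. By
Proposition \ref{arbitrary}, the linear part of $h$ is $B\oplus(B')^{-1}$.
\end{proof}

\section{Examples}

\begin{ex}
For every sufficiently large $\lambda$, Theorem \ref{saddle} gives a planar
tiling space $\Omega$ with a self-homeomorphism $h$ whose linear part is
$\operatorname{diag}(\lambda,1/\lambda)$. We may take $\lambda=e^n$, for
instance. The Ruelle--Sullivan map $\check H^1(\Omega;\R)\to(\R^2)^*$ is onto,
and it intertwines $h^*$ with the transpose of the linear part. So for
transcendental $\lambda$, the automorphism $h^*$ of $\check H^1(\Omega;\Q)$
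satisfies no nonzero rational polynomial. In particular this group is
infinite-dimensional. On the other hand, by Theorem \ref{rigid} the matrix
$\operatorname{diag}(\lambda,\lambda')$ is not realizable for any
$\lambda'>1$.
\end{ex}

\begin{ex}\label{nonlinear}
Let $\lambda_\pm=3\pm\sqrt2$, and consider
\[
 A=\begin{pmatrix}\lambda_+&1&0\\0&\lambda_+&0\\0&0&\lambda_-\end{pmatrix}.
\]
Kenyon and Solomyak \cite{KS} proposed this matrix as one that should not be
the expansion of a self-affine tiling; see \cite{Kwa16} for the general theory
of non-diagonalizable expansions. It is of Perron type. By Theorem
\ref{perron}, some $A^n$ is the linear part of a self-homeomorphism $h$ of a
three-dimensional tiling space. We claim that $h$ is not conjugate, even up to
homotopy, to the substitution map of any tiling space.

By \eqref{asymptotic}, such a substitution would have an expansion $A'$
conjugate to $A^n$. Apply Section 3 with $g$ equal to the substitution, so
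that $g_T(x)=A'x$, and let $\lambda_\pm$ now denote the eigenvalues of $A'$.
The fundamental shape class is given by a linear map $\pi:W\to\R^3$ with
$\pi\iota=I$. The pullback $g^*$ multiplies this class by $A'$, so
$\pi M=A'\pi$. Thus $E$ has an invariant complement.

Take $V$ from Proposition \ref{rational} with $r=\lambda_-$. Then
$V_{\lambda_+}\subset E_{\lambda_+}$ has a single Jordan block, and so does
$V_{\lambda_-}$. The latter contains the line $E_{\lambda_-}$ as an invariant
direct summand, so it equals that line. In particular $V_{\lambda_-}$ is a
direct summand of $W_{\lambda_-}$. By Galois conjugation, the line
$V_{\lambda_+}$ is a direct summand of $W_{\lambda_+}$, and hence of
$E_{\lambda_+}$. This is impossible, since $E_{\lambda_+}$ is a single Jordan
block of size two.
\end{ex}

\end{document}
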